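\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PX}{\mathrm{PX}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Spl}{\mathrm{S}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Cen}{\mathbf{C}}

\begin{document}

\title[Semiregular subgroups and cubic graphs]{Semiregular groups of automorphisms of cubic vertex-transitive graphs: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20B25, Secondary 05E18}
\keywords{semiregular subgroup, cubic graph, split Praeger--Xu graph}

\begin{abstract}
Morris, Spiga and Verret proved that a vertex-transitive group of automorphisms of a large connected cubic graph has a large semiregular subgroup. Their proof uses the Classification of Finite Simple Groups and the classification theorem of Praeger and Xu. We give a short proof that needs only Sylow's theorems, basic facts on $p$-groups, and counting. Separately, we give a direct proof of their characterisation of the cubic graphs on which some vertex-transitive group has an abelian normal subgroup that is not semiregular.
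\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups are finite and graphs are finite and simple. A permutation group is \emph{semiregular} if only its identity element fixes a point. Morris, Spiga and Verret~\cite{MSV} studied the semiregular subgroups of a vertex-transitive group $G$ of automorphisms of a connected cubic graph by the \emph{abelian normal quotient method}. After passing to a quotient, their argument has three branches:
\begin{enumerate}
\item if $G$ has trivial soluble radical, it uses Burnside's $p^aq^b$-theorem and the Classification of Finite Simple Groups (CFSG);
\item if some abelian normal subgroup is not semiregular, it identifies the graph and computes its automorphism group;
\item in the remaining case, it lifts a rotation of a quotient cycle.
\end{enumerate}
The second branch rests on the following result. (See Section~\ref{sec:PX} for the graphs $\Spl(\PX(2,r,s))$.)

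\begin{theorem}[{\cite[Theorem~1.2]{MSV}}]\label{thm:PX}
Suppose that a vertex-transitive group of automorphisms of a connected cubic graph $\Gamma$ has an abelian normal subgroup that is not semiregular. Then, up to isomorphism, $\Gamma$ is $\K_4$, $\K_{3,3}$, the cube $\Q_3$, or $\Spl(\PX(2,r,s))$ with $r\geq3$ and $1\leq s\leq r-1$.
\end{theorem}

The proof in~\cite{MSV} passes to a $4$-valent graph using~\cite{PSV}, quotes the classification and the automorphism groups found by Praeger and Xu~\cite{PX}, and then analyses cycle decompositions. We instead read off coordinates for the vertices from the abelian subgroup.

The main result of~\cite{MSV}, which answers~\cite[Problem~6.3]{CGJKKMN}, is the following.

\begin{theorem}[{\cite[Theorem~1.3]{MSV}}]\label{thm:main}
There is a function $f:\mathbb N\to\mathbb N$, tending to infinity, such that every vertex-transitive group of automorphisms of a connected cubic graph on $n$ vertices has a semiregular subgroup of order at least $f(n)$.
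\end{theorem}

This statement first appeared in~\cite{Li}, with a proof in which an error is pointed out in~\cite{MSV}. The analogue for cyclic subgroups, conjectured in~\cite{CSS}, was disproved by Spiga~\cite{Spiga}; see~\cite{BGS} for the sharp result. Spiga also showed that the automorphism groups of large cubic arc-transitive graphs do contain semiregular elements of large order, using the CFSG and the solution of the restricted Burnside problem. We know of no earlier proof of Theorem~\ref{thm:main} that avoids the CFSG.

Our proof uses neither the CFSG nor Theorem~\ref{thm:PX}. It also does without Burnside's theorem and Tutte's bound on vertex-stabilisers. Suppose that all semiregular subgroups are small. If $G$ is not arc-transitive, then it has a normal $2$-subgroup of small index, and lifting a rotation is all that is needed. If $G$ is arc-transitive, then in the essential case we find a class of involutions and a class of elements of order $3$ whose sizes are almost coprime. Each of these involutions must invert a positive proportion of the second class. This forces certain centralisers to have a large intersection, whereas the graph forces that intersection to be semiregular.

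Several ingredients are borrowed. The reduction to a quotient, the lifting of a rotation, and the first steps in the proof of Theorem~\ref{thm:PX} follow~\cite{MSV}. The observation that the kernel on a quotient cycle centralises a suitable normal $2$-subgroup is used in~\cite{PS}. Playing central elements of Sylow subgroups for two primes against each other is familiar from the group-theoretic proofs of Burnside's theorem~\cite{Gold,Mats}, and counting with involutions goes back to~\cite{BF}. The passage from a dense relation to a subgroup of small index is modelled on the proof of Neumann's theorem on commuting probability~\cite{Neumann,Eberhard}. Whatever we need from these ideas is proved below.

\begin{remark}
We show that if all semiregular subgroups have order at most $c$, then
\begin{equation}\label{eq:bound}
n\leq k^{13k},\qquad\text{where } k=2m^4 \text{ and } m=\lcm(1,2,\ldots,c).
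\end{equation}
By Chebyshev's estimate $\log m=O(c)$, one may take $f(n)$ to be at least a positive constant times $\log\log n$. This is the order of growth stated in~\cite[Remark~1.4]{MSV}.
\end{remark}

We write $\Gamma(v)$ for the neighbourhood of a vertex $v$, and $G_v$ and $v^G$ for its stabiliser and orbit under $G\leq\Aut(\Gamma)$. For a prime $p$, the largest power of $p$ dividing an integer $d$ is $d_p$. If $G$ is vertex-transitive and $N\unlhd G$, then $\Gamma/N$ is the graph on the $N$-orbits in which two distinct orbits are adjacent when some edge of $\Gamma$ joins them. It is $G$-vertex-transitive, and its valency is at most that of $\Gamma$. We often use the following immediate consequence of connectivity.
\begin{itemize}
\item[$(*)$] If a nonidentity automorphism of a connected graph has a fixed vertex, then it fixes some vertex $w$ and moves a neighbour of $w$.
\end{itemize}

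Theorem~\ref{thm:PX} is proved in Section~\ref{sec:PX} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. The two sections are independent.

\section{Split Praeger--Xu graphs}\label{sec:PX}

We use the explicit description of these graphs from~\cite[Definition~2.4]{MSV}.

\begin{definition}
For $r\geq3$ and $1\leq s\leq r-1$, the cubic graph $\Spl(\PX(2,r,s))$ has vertex-set $\ZZ_2^s\times\ZZ_r\times\{+,-\}$. Every edge joins a $+$ vertex to a $-$ vertex, and the neighbours of $(e_0,\ldots,e_{s-1},i,+)$ are
\[
(e_0,\ldots,e_{s-1},i,-)\quad\text{and}\quad(e_1,\ldots,e_{s-1},e,i+1,-),\ \ e\in\ZZ_2.
\]
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:PX}]
Let $G$ be the vertex-transitive group and $N$ the abelian normal subgroup. Replacing $N$ by $\langle N_v\mid v\text{ a vertex}\rangle$, we may assume that $N$ is generated by its vertex-stabilisers. These are all conjugate in $G$, and by~$(*)$ each $N_v$ acts nontrivially on $\Gamma(v)$. As $N$ is abelian, $N_v$ fixes $v^N$ pointwise.

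Suppose that $N_v$ is transitive on $\Gamma(v)$ for one, and hence every, vertex $v$. If $u\in\Gamma(v)$, then $\Gamma(u)\subseteq v^N$, so $N_v$ fixes $\Gamma(u)$ pointwise. The three neighbours of $v$ therefore have the same neighbourhood, and $\Gamma\cong\K_{3,3}$.

We may now assume that $N_v$ fixes one neighbour $v'$ of $v$ and interchanges the other two. Comparing orders gives $N_v=N_{v'}$, so $v''=v$. If $w$ is either of the other two neighbours, then $N_v\cap N_w$ has index $2$ in both $N_v$ and $N_w$. In particular $w^N\neq v^N$. The rules
\[
\mu:v^N\mapsto (v')^N,\qquad \sigma:v^N\mapsto w^N
\]
define permutations of the set of $N$-orbits. They commute with $G$, satisfy $\mu^2=\sigma^2=1$, and generate a transitive group because $\Gamma$ is connected. If $\mu$ fixes an orbit, then it fixes all of them. In that case $v^N$ and $w^N$ are the only orbits and $N=N_vN_w$, so both orbits have size $2$ and $\Gamma\cong\K_4$.

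Otherwise, neither $\mu$ nor $\sigma$ has a fixed point. We can then list the $N$-orbits as $\Delta_i^-,\Delta_i^+$ ($i\in\ZZ_r$), where $\mu$ interchanges $\Delta_i^-$ with $\Delta_i^+$, and $\sigma$ interchanges $\Delta_i^+$ with $\Delta_{i+1}^-$. The vertices of $\Delta_i^-\cup\Delta_i^+$ have a common stabiliser $A_i$ in $N$, and $|A_{i+1}:A_i\cap A_{i+1}|=2$. An element of $G$ taking $\Delta_0^-$ to $\Delta_1^-$ commutes with $\mu$ and $\sigma$, so it conjugates $A_i$ to $A_{i+1}$ for all $i$.

Let $s\geq0$ be least such that $A_{s+1}\leq A_0A_1\cdots A_s$. Since $A_1\not\leq A_0$ and $A_r=A_0$, we have $1\leq s\leq r-1$. Shifting indices shows inductively that $A_0\cdots A_s$ contains every $A_i$, and so equals $N$. By the minimality of $s$, each of the factors $A_1,\ldots,A_s$ in turn doubles the order of this product. Hence, for every $j$,
\begin{equation}\label{eq:products}
A_{j-s}\cdots A_j=N,\qquad |N:A_{j-s+1}\cdots A_j|=2,\qquad |N:A_j|=2^s.
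\end{equation}
If $r=2$, then $s=1$ and all orbits have size $2$. So $\Gamma$ consists of two $4$-cycles joined by a matching that takes opposite vertices to opposite vertices, and $\Gamma\cong\Q_3$. Assume from now on that $r\geq3$.

Let $\varphi_j:N\to\ZZ_2$ be the homomorphism with kernel $A_{j-s+1}\cdots A_j$, and put
\[
\Phi_i=(\varphi_i,\ldots,\varphi_{i+s-1}):N\to\ZZ_2^s.
\]
By~\eqref{eq:products}, $\varphi_j$ is nonzero on $A_{j+1}$, while $\varphi_{j+1},\ldots,\varphi_{j+s}$ vanish there. Taking $j=i,\ldots,i+s-1$, we find a triangular basis of $\ZZ_2^s$ in the image of $\Phi_i$, so $\Phi_i$ is onto. Its kernel contains $A_i$, and hence equals $A_i$ by~\eqref{eq:products}.

Choose a walk $v_0^-,v_0^+,v_1^-,\ldots,v_{r-1}^+,v_r^-$ with $v_i^\pm\in\Delta_i^\pm$. Applying an element of $A_i$ to the part after $v_i^+$ gives another such walk. As $A_0\cdots A_{r-1}=N$, we can thus arrange that $v_r^-=v_0^-$. The map
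\[
(v_i^\pm)^a\mapsto(\Phi_i(a),i,\pm)\qquad(a\in N,\ i\in\ZZ_r)
\]
is a well-defined bijection onto the vertex-set of $\Spl(\PX(2,r,s))$. The group $N$ is transitive on the edges between any two consecutive orbits, so every edge of $\Gamma$ has the form $\{v_i^-,v_i^+\}^a$ or $\{v_i^+,v_{i+1}^-\}^a$. By the definition of $\Phi_i$, both kinds are mapped to edges. Since both graphs are cubic, the map is an isomorphism.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section, $\Gamma$ is a connected cubic graph on $n$ vertices, $G\leq\Aut(\Gamma)$ is vertex-transitive, and $c$ is an integer such that every semiregular subgroup of $G$ has order at most $c$. As in~\eqref{eq:bound}, let $m=\lcm(1,\ldots,c)$ and $k=2m^4$. Thus $c\leq m$, and a positive integer $d$ divides $m$ whenever $d_p\leq c$ for all primes $p$. We abbreviate the centraliser $\Cen_G(g)$ to $\Cen(g)$.

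An automorphism of odd prime order that fixes a vertex and one of its neighbours fixes the other two as well, and so, by connectivity, fixes everything. Hence arc-stabilisers are $2$-groups. It follows that $|G_v|$ has the form $2^e$ or $3\cdot2^e$, and that each element of order $3$ in $G_v$ induces a $3$-cycle on $\Gamma(v)$. By Sylow's theorem, all subgroups of order $3$ that fix a vertex are conjugate in $G$.

\begin{lemma}\label{lem:class}
Let $p$ be a prime. If $p$ does not divide $|G_v|$, then $|G|_p\leq c$. If $p$ divides $|G_v|$, then some element $g$ of order $p$ fixes a vertex and has conjugacy class of size $|g^G|$ with $|g^G|_p\leq c$.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $G$ containing one of $G_v$. In the first case $P$ is semiregular. In the second case it is not, so an ascending chief series of $P$ has consecutive terms $B_0<B$ such that $B_0$ is semiregular and $B$ is not. Let $1\neq g\in B$ fix a vertex. The group $B/B_0$ has order $p$ and is central in $P/B_0$. So $g^p$ lies in $B_0$ and fixes a vertex, whence $g^p=1$. Moreover $g^P\subseteq gB_0$, and therefore $|g^G|_p\leq|P:\Cen_P(g)|\leq|B_0|\leq c$.
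\end{proof}

\begin{lemma}\label{lem:cent}
Suppose that $n>54$. If $x,y\in G$ have order $3$ and fix adjacent vertices $v$ and $u$, respectively, then
$D=\Cen(x)\cap\Cen(x^y)\cap\Cen(x^{y^2})$
is semiregular.
\end{lemma}

\begin{proof}
For $i\in\ZZ_3$, put $x_i=x^{y^i}$ and $v_i=v^{y^i}$, so that $x_i$ fixes $v_i$ and $\Gamma(u)=\{v_0,v_1,v_2\}$. The group $H=\langle x,y\rangle$ normalises $E=\langle x_0,x_1,x_2\rangle$, and hence also $D=\Cen_G(E)$. The $H$-orbit of the edge $\{u,v\}$ contains every edge meeting $\{u,v\}$. By connectivity, $H$ is edge-transitive, so every vertex lies in $u^H\cup v^H$.

Suppose that an element $g\in D$ of prime order fixes a vertex. By~$(*)$, after conjugating $g$ by an element of $H$, we may assume that $g$ fixes a vertex $w\in\{u,v\}$ and moves a neighbour of $w$.

If $w=u$, then $v_i^g=v_j$ for some $i\neq j$. Now $x_i=x_i^g$ fixes both $v_i$ and $v_j$, so $\Gamma(v_i)=u^{\langle x_i\rangle}=\Gamma(v_j)$. Applying $y$, we see that $v_0,v_1,v_2$ have the same neighbourhood. Thus $n=6$, a contradiction.

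If $w=v$, then $g$ acts nontrivially on $\Gamma(v)$ and commutes with the $3$-cycle induced by $x$, so $g$ has order $3$. Then $\langle g,x\rangle$ is a $3$-subgroup of $G_v$, whence $x\in\langle g\rangle\leq D$. It follows that $E\leq D$. So $E$ is abelian, of order at most $27$, and $H=E\langle y\rangle$ has order at most $81$. This gives $n\leq|u^H|+|v^H|\leq54$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove~\eqref{eq:bound}, since we can then take $f(n)$ to be the least positive integer $c$ for which that inequality holds. We may assume that $n>54$.

\medskip
\noindent\textbf{Case 1.} The vertex-stabilisers are $2$-groups.
\smallskip

Let $M\unlhd G$ be maximal subject to $\Gamma/M$ being cubic. The neighbours of any vertex lie in three different $M$-orbits. So, by~$(*)$, only the identity fixes both a vertex and all the $M$-orbits. Thus $M$ is semiregular and is the kernel of $G$ on $\Gamma/M$. The vertex-stabilisers of $G/M$ on $\Gamma/M$ are $2$-groups, and semiregular subgroups of $G/M$ have semiregular preimages in $G$. Passing to $(\Gamma/M,G/M)$ divides $n$ by $|M|\leq c$, and $c\cdot\max\{m!,2^{m+1}c\}\leq k^{13k}$. It is therefore enough to prove
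\[
n\leq\max\{m!,\,2^{m+1}c\}
\]
under the assumption that $\Gamma/N$ has valency at most $2$ whenever $1\neq N\unlhd G$.

Let $S$ be a Sylow $2$-subgroup of $G$. By Lemma~\ref{lem:class}, $|G:S|\leq m$. Hence the core $O$ of $S$, which is the largest normal $2$-subgroup of $G$, has index at most $m!$. If $O=1$, then $n\leq|G|\leq m!$. Otherwise, $O$ contains an involution that is central in $S$. This involution has at most $m$ conjugates, all central in $O$. They generate a normal subgroup $N$ of $G$ that is central in $O$ and has order at most $2^m$. It remains to show that the number $\ell$ of $N$-orbits is at most $2c$.

We may assume that $\ell\geq3$, so that $\Gamma/N$ is a cycle. The kernel $K$ of $G$ on this cycle equals $NK_v$, and so is a normal $2$-subgroup. Thus $K\leq O$, and $K$ centralises $N$. Being transitive on the cycle, $G$ contains an element $g$ inducing a rotation through two steps, and $g$ has order at least $\ell/2$. We claim that $\langle g\rangle$ is semiregular, which gives $\ell\leq2c$.

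Let $h\in\langle g\rangle$ fix a vertex $v$, and number the $N$-orbits $\Delta_i$ ($i\in\ZZ_\ell$) around the cycle with $v\in\Delta_0$. A rotation with a fixed point is trivial, so $h\in K$. Hence $h$ centralises $\langle N,g\rangle$. The vertex $v$ has neighbours in both $\Delta_1$ and $\Delta_{-1}$, and has only three neighbours. So one of these two orbits contains exactly one neighbour $w$ of $v$, and $h$ fixes $w$. Now $h$ fixes pointwise the $\langle N,g\rangle$-orbits of $v$ and $w$, which together contain every $\Delta_i$. Thus $h=1$, as claimed.

\medskip
\noindent\textbf{Case 2.} The vertex-stabilisers have order divisible by $3$.
\smallskip

By Lemma~\ref{lem:class}, there is an element $x$ of order $3$, fixing a vertex $v$, whose class $X=x^G$ satisfies $|X|_p\leq c$ for every odd prime $p$. Put $\gamma=|\Cen(x)|$, so that $n\leq|G|=\gamma|X|$. Choose $y\in X$ fixing a neighbour $u$ of $v$, and let $D$ be as in Lemma~\ref{lem:cent}. Then $|D|\leq c$. As $\Cen(x)\cap\Cen(y)\leq D$, the orbit of $y$ under conjugation by $\Cen(x)$ has size at least $\gamma/c$. Therefore
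\begin{equation}\label{eq:gamma}
\gamma\leq m|X|.
\end{equation}
If $|G_v|$ is odd, then $|X|_2\leq c$ as well, so $|X|\leq m$ and $n\leq m^3$. We may thus assume that $|G_v|$ is even. Lemma~\ref{lem:class} now gives an involution $z$, fixing a vertex, whose class $Z=z^G$ satisfies $|Z|_2\leq c$. In particular, $\gcd(|X|,|Z|)$ divides $m$.

By~$(*)$, $z$ fixes a vertex $w$ and induces a transposition on $\Gamma(w)$. If $b\in G_w$ has order $3$, then $zz^b$ induces a $3$-cycle on $\Gamma(w)$. So $\langle zz^b\rangle$ has a subgroup of order $3$. This subgroup is inverted by $z$ and is conjugate to $\langle x\rangle$. Hence the $G$-invariant set
\[
\{(a,t)\in X\times Z\mid a^t=a^{-1}\}
\]
is nonempty. Each $G$-orbit on $X\times Z$ has size divisible by both $|X|$ and $|Z|$, and so has size at least $|X||Z|/m$. Consequently,
\begin{itemize}
\item each element of $Z$ inverts at least $|X|/m$ elements of $X$, and
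\item each element of $X$ is inverted by at least $|Z|/m$ elements of $Z$.
\end{itemize}
If $z$ inverts $a\in X$, then $za=aza^{-1}\in Z$. Also, the elements inverting $x$ lie in a single coset of $\Cen(x)$. These two observations give
\begin{equation}\label{eq:sizes}
|X|\leq m|Z|\leq m^2\gamma.
\end{equation}

Count the pairs $(a,t)\in X\times Z$ such that $t$ inverts both $x$ and $a$. Choosing $t$ first, we find at least $|Z||X|/m^2$ pairs. For a given $a$, the possible $t$ lie in a single coset of $\Cen(x)\cap\Cen(a)$. With~\eqref{eq:sizes} and~\eqref{eq:gamma}, this yields
\[
\sum_{a\in X}|\Cen(x)\cap\Cen(a)|\geq\frac{|Z||X|}{m^2}\geq\frac{|X|^2}{m^3}\geq\frac{\gamma|X|}{m^4}=\frac{2\gamma|X|}{k}.
\]
Every term of the sum is at most $\gamma$, so at least $|X|/k$ terms are at least $\gamma/k$.

Define a graph $\Lambda$ on $X$ by joining distinct $a$ and $a'$ when $|\Cen(a)\cap\Cen(a')|\geq\gamma/k$. The group $G$ acts vertex-transitively on $\Lambda$ by conjugation, and we have just shown that closed neighbourhoods in $\Lambda$ have size at least $|X|/k$. Hence $\Lambda$ has at most $k$ components. Each of them has diameter less than $3k$, because the closed neighbourhoods of every third vertex along a shortest path are pairwise disjoint. The centralisers of adjacent vertices meet in a subgroup of index at most $k$ in each. Multiplying these indices along a path, we obtain
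\begin{equation}\label{eq:index}
|\Cen(x):\Cen(x)\cap\Cen(a)|\leq k^{3k}\quad\text{for all $a$ in the component of $x$.}
\end{equation}

Let $L$ be the kernel of the action of $G$ on the components of $\Lambda$. If $L$ is semiregular, then $n\leq|G|\leq c\cdot k!$ and we are done. Otherwise, by~$(*)$ and vertex-transitivity, $L_u$ acts nontrivially on $\Gamma(u)$. As $L_u$ is normal in $G_u$, which is transitive on the three points of $\Gamma(u)$, the order of $L_u$ is divisible by $3$. Since $|G_u|_3=3$, it follows that $y\in L$. Thus $x^y$ and $x^{y^2}$ lie in the component of $x$, and~\eqref{eq:index} gives $\gamma\leq k^{6k}|D|\leq mk^{6k}$. Finally, by~\eqref{eq:sizes},
\[
n\leq\gamma|X|\leq m^2\gamma^2\leq m^4k^{12k}\leq k^{13k}.\qedhere
\]
\end{proof}

\end{document}
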